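\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,8in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\tm}{\mathfrak t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf\Gamma}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Fractional inverse scattering at fixed energy]{Nonuniqueness in fractional inverse scattering at a fixed energy}
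\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the scattering amplitude at one energy does not determine a smooth, real, compactly supported potential in the fractional Schr\"odinger equation. This holds in all dimensions $n\geq2$, for every exponent in $(0,1)$, every mass, and every energy above the threshold. It includes the relativistic Schr\"odinger operator. Counterexamples occur arbitrarily close to any given potential. The construction uses the resolvents of the Laplacian that are present in the local action of the fractional Green operator but absent from the far field.
\end{abstract}

\maketitle

\section{Introduction}

A wave scattered by a potential in the fractional Schr\"odinger equation has two parts. One solves the Helmholtz equation and produces the far field. The other is evanescent. The inverse scattering problem at a fixed energy asks whether the far fields, for all incident directions, determine a compactly supported potential. We answer this question in the negative, in all dimensions $n\geq2$, with potentials that are smooth and real.

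Both neighboring problems have a positive answer. For $-\Delta+V$, the amplitude at one energy determines a compactly supported potential; see \cite{SU,Novikov,Nachman,Ramm} for $n\geq3$ and \cite{Bukhgeim} for $n=2$. For $(-\Delta)^\alpha+V$, measurements on arbitrarily small exterior open sets determine the potential \cite{GSU}. We will see that the feature of fractional equations which makes local measurements so informative also causes the failure of uniqueness for far field measurements.

We begin by defining the data. Fix $\alpha\in(0,1)$, $m\geq0$ and $k>0$, and set
\[
P_V=(-\Delta+m^2)^\alpha+V,\qquad E=(k^2+m^2)^\alpha,
\]
where $V\in C_0^\infty(\R^n;\R)$. The case $m=0$ is the fractional Schr\"odinger operator, and $\alpha=1/2$ is the relativistic one. Let $G_+=(P_0-E-i0)^{-1}$. We call $V$ \emph{nonresonant} if, for every $\omega\in\Sph$, the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
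u_\omega=e^{ik\omega\cdot x}-G_+(Vu_\omega)
\end{equation}
has a unique solution in $L^2_{\rm loc}(\R^n)$. The scattering amplitude is then
\begin{equation}\label{eq:amplitude}
A_V(\omega',\omega)=\int e^{-ik\omega'\cdot x}V(x)u_\omega(x)\,dx,\qquad \omega,\omega'\in\Sph .
\end{equation}
Up to a constant factor, it is the coefficient of $|x|^{-(n-1)/2}e^{ik|x|}$ in the scattered wave in the direction $\omega'$. We write $B_R$ for the open ball of radius $R$ centered at the origin.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $\alpha\in(0,1)$, $m\geq0$, $k>0$ and $0<R_0<R$. Let $V_0\in C_0^\infty(B_{R_0};\R)$. Every neighborhood of $V_0$ in $C^\infty(\R^n)$ contains a nonresonant potential $V\in C_0^\infty(B_R;\R)$ with the following property. There is $\varepsilon>0$ such that for every
\[
q\in C_0^\infty(B_{R_0};\R),\qquad \|q\|_{L^\infty}\leq\varepsilon,
\]
there is $W\in C_0^\infty(B_R\setminus\overline{B_{R_0}};\R)$ for which $V+q+W$ is nonresonant and
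\begin{equation}\label{eq:conclusion}
A_{V+q+W}=A_V\quad\text{on }\Sph\times\Sph .
\end{equation}
\end{theorem}

Since $q$ and $W$ have disjoint supports, different choices of $q$ give different potentials. Thus a single amplitude is shared by a family of potentials that depends on an arbitrary small function of $n$ variables.

\begin{remark}
The proof also makes $W$ as small as desired in $C^\infty$. Taking $V_0=0$, we see that uniqueness fails in every $C^\infty$ neighborhood of zero, although the linearization of $V\mapsto A_V$ at zero is injective.
\end{remark}

\begin{remark}\label{rem:onto}
We prove more than \eqref{eq:conclusion}. The amplitude is equivalent to a real symmetric bilinear form $\cK_V$ on solutions of the Helmholtz equation; see Subsection~\ref{subsec:reactance}. Given $q$ as above and any real symmetric form $\mathcal B$ with
\begin{equation}\label{eq:Bsmall}
|\mathcal B(h,h')|\leq\varepsilon\|h\|_{L^2(B_{R_0})}\|h'\|_{L^2(B_{R_0})},
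\end{equation}
we find $W$ such that $\cK_{V+q+W}=\cK_V+\mathcal B$. So all these perturbations of the data are attained, even for $n\geq3$, where the data depend on more variables than the potential.
\end{remark}

\begin{remark}
The potential $V$ is specially constructed. We do not decide whether a nonzero potential can have zero amplitude, and we do not treat data at several energies.
\end{remark}

\subsection{Previous literature}

For relativistic and fractional Schr\"odinger operators, the potential has been recovered from scattering data in the high energy limit; see \cite{Jung,Ishida,DGM}. Less is known at a fixed energy. Uhlmann and Wang \cite{UW} recover the asymptotics at infinity of a polyhomogeneous potential for $(-\Delta)^{1/2}+V$ in $\R^3$. This gives no information on a compactly supported part. Das and Pramanik \cite{DP2} study fixed frequency scattering for the fractional Laplace--Beltrami operator through its equivalence with the Helmholtz equation, an equivalence that is lost when a potential is added. In \cite{DP1} they raise the fixed frequency question for a nonlinear equation, which we do not consider. To our knowledge, uniqueness for compactly supported potentials in the linear equation had been neither proved nor disproved.

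For the local operator, Grinevich and Novikov \cite{GN} found Schwartz potentials in the plane that are transparent at one energy. Approximate cloaks were constructed in \cite{GKLU}. Exact examples with bounded, compactly supported potentials are excluded by the uniqueness theorems quoted above.

A related result appears in the recent work of Feizmohammadi, Krupchyk and Uhlmann \cite{FKU}, which builds on \cite{FGKU}. They show that, on a closed manifold, the local action of $((-\Delta_g)^\alpha+V)^{-1}$ contains that of $(-\Delta_g+z)^{-1}$ for every $z>0$, whatever the potential. They apply functional calculus on one side of the Green operator, pass to the other side by bilinear symmetry, and eliminate the potential by a local calculation. We prove a quantitative Euclidean estimate that resembles this result, Proposition~\ref{prop:rank}, and use the estimate to construct potentials.

Several other ingredients have precedents. Formula \eqref{eq:stieltjes} is a form of Kato's formula \cite{Kato}. The positivity in \eqref{eq:positive} is reflection positivity; compare \cite{FL}. The counting of modes goes back to the instability results of Mandache \cite{Mandache}; see also \cite{RS}. The local flexibility of solutions of fractional equations was discovered in \cite{DSV}, and nonlocal media were obtained as limits of local ones in \cite{CS}. We also use Foldy's description of multiple scattering \cite{Foldy}, and an iteration with loss of analyticity in the manner of \cite{Moser}.

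\subsection{Outline of the proof}

We cancel the effect of $q$ by a sequence of corrections placed near spheres that accumulate at a limiting sphere. Each correction removes the error in the spherical modes of degree at most $N$. The error in the higher modes decays exponentially in $N$ on the way to the next sphere. The iteration converges in $C^\infty$ provided that an arbitrary error in the first modes can be removed at a cost that is subexponential in $N$.

There are about $N^{n-1}$ modes of degree at most $N$. For the Laplacian, multipoles of order $O(M)$ generate about $M^{n-1}$ independent fields. In the fractional case the spectral parameter $z$ is an additional variable. We show that about $M^n$ independent fields are transmitted between any two points, even in the presence of a potential. We can therefore take $M=N^{1-c}$ and still have more fields than modes.

This allows us to connect two points $a$ and $b$. At each of them we place a small scatterer that reads the value of the incoming wave and emits a multipole. By the dimension count, the two multipoles can be chosen so that they interact with each other but annihilate all scattering solutions of degree at most $N$. By bilinear symmetry, the leading change in the data is a multiple of $u(a)u'(b)+u(b)u'(a)$. Together with the forms $u(a)u'(a)$, these span all symmetric forms.

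To realize such scatterers by real potentials, we perturb fixed small bumps at which the relevant linearization is surjective. The bumps are part of $V$. They are arranged periodically under a radial envelope, so that they do not destroy the exponential decay of the high modes.

Section~\ref{sec:prelim} contains the functional calculus, the transmission estimate, and the construction of one scatterer. In Section~\ref{sec:proof} we construct $V$, carry out one correction, and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $\langle f,f'\rangle=\int ff'\,dx$, and symmetry always refers to this bilinear pairing. Potentials are real and bounded. Constants $c,C>0$ may depend on $n,\alpha,m,k,R_0,R,V_0$ and may change from line to line.

Choose $R_1\in(R_0,R)$ such that $kR_1$ is not a zero of any of the Bessel functions $J_{\ell+n/2-1}$, $\ell=0,1,\dots$. A dilation, which rescales $k$, $m$ and the potentials, reduces us to $R_1=1$. All potentials below are supported in $\overline{B_1}$.

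\subsection{Functional calculus formulas for the Green operator}

Cauchy's formula on the slit plane gives, for $\lambda>0$ with $\lambda^\alpha\neq E$,
\begin{equation}\label{eq:stieltjes}
\frac1{\lambda^\alpha-E}=\frac{c_0}{\lambda-E^{1/\alpha}}+\int_0^\infty\frac{\mu(z)}{\lambda+z}\,dz,
\end{equation}
where
\[
c_0=\frac{E^{1/\alpha-1}}{\alpha},\qquad
\mu(z)=\frac{\sin\pi\alpha}{\pi}\,\frac{z^\alpha}{z^{2\alpha}-2Ez^\alpha\cos\pi\alpha+E^2}>0 .
\]
The formula remains valid for nearby complex values of $E$. Hence
\begin{equation}\label{eq:Gplus}
G_+=c_0(-\Delta-k^2-i0)^{-1}+\int_0^\infty(-\Delta+m^2+z)^{-1}\mu(z)\,dz .
\end{equation}
Let $G$ be the operator whose kernel is the real part of the kernel of $G_+$. It is convolution with $g(|x|)$, where $g=c_0\Phi+\Psi$ and
\begin{gather*}
\Phi(t)=-\frac14\Big(\frac{k}{2\pi t}\Big)^{\frac n2-1}Y_{\frac n2-1}(kt),\qquad
\Psi(t)=t^{2-n}\int_0^\infty y_n\big(t\sqrt{m^2+z}\big)\mu(z)\,dz,\\
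y_n(t)=(2\pi)^{-\frac n2}t^{\frac n2-1}K_{\frac n2-1}(t).
\end{gather*}
Here $Y_\nu$ and $K_\nu$ are the usual Bessel functions. Since $\mu(z)\leq Cz^\alpha$, we have $\Psi(t)=O(t^{-n-2\alpha})$ at infinity. Thus the integral in \eqref{eq:Gplus} has no far field.

\begin{lemma}\label{lem:kernel}
The function $g$ extends holomorphically to $|\arg t|<2\pi/3$, where $|g(t)|\leq C|t|^{2\alpha-n}$ for $|t|\leq10$. Moreover,
\begin{equation}\label{eq:jump}
|g(i\tau)-g(-i\tau)|\to\infty\quad\text{as }\tau\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi$ is holomorphic in the sector and is $o(|t|^{2\alpha-n})$ at zero. The function $\mu$ is holomorphic for $|\arg z|<\pi$. For $|\arg z|\leq2\pi/3$ it is bounded by $C|z|^{-\alpha}$, and $z^\alpha\mu(z)\to\pi^{-1}\sin\pi\alpha$ at infinity. The function $y_n$ has at most a logarithmic singularity at zero and decays exponentially in closed subsectors of the right half-plane. Rotating the $z$-contour to the ray $\arg z=-\arg t$ therefore continues $\Psi$. The substitution $z=w/t^2$ and dominated convergence give the bound, and show that $t^{n-2\alpha}g(t)$ has a positive limit as $t\to0$ in the sector. This proves \eqref{eq:jump} unless $\alpha-n/2$ is an integer.

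In the remaining case, $\alpha=1/2$ and $n\geq3$ is odd. Then $c_0=2E$ and
\[
\mu(z)=\frac{z^{-1/2}}{\pi}-\frac{E^2}{\pi}\,\frac{z^{-1/2}}{z+E^2}.
\]
The first term contributes to $\Psi$ the kernel of $(-\Delta+m^2)^{-1/2}$, which is
\[
2t^{1-n}y_{n+1}(mt)=2y_{n+1}(0)t^{1-n}+o(|t|^{2-n}).
\]
The second term has integral $-E$, so it contributes $-Ey_n(0)t^{2-n}+o(|t|^{2-n})$. Since $\Phi(t)\sim y_n(0)t^{2-n}$, we get
\[
g(t)=2y_{n+1}(0)t^{1-n}+Ey_n(0)t^{2-n}+o(|t|^{2-n}).
\]
The first term is even and the second is odd, so \eqref{eq:jump} holds here too.
\end{proof}

It follows that, for real $x_0$ with $0<|x_0|\leq5$, the function $g(|x|)$ extends holomorphically to the complex ball $|x-x_0|\leq|x_0|/10$, and is bounded there by $C|x_0|^{-n}$. We will use this fact and the resulting Cauchy estimates freely. Also, $g(|\cdot|)\in L^p_{\rm loc}$ for some $p>1$. Hence $G$ is compact on $L^2(B_1)$ and maps $L^\infty(B_1)$ boundedly into $C(\overline{B_1})$.

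\subsection{The reactance form}\label{subsec:reactance}

Let $\cH_N$ be the space of functions
\[
h(x)=\sum_{\ell=0}^Nb_\ell(|x|)H_\ell(x),\qquad
b_\ell(r)=\Gamma(\nu+1)\Big(\frac2{kr}\Big)^\nu J_\nu(kr),\quad\nu=\ell+\frac n2-1,
\]
where $H_\ell$ is a real harmonic polynomial, homogeneous of degree $\ell$. These functions solve $(\Delta+k^2)h=0$, and $\dim\cH_N\leq CN^{n-1}$ for $N\geq1$. We put $\cH=\bigcup_N\cH_N$ and
\[
\|h\|_r^2=\sum_\ell r^{2\ell}\|H_\ell\|_{L^2(\Sph)}^2 .
\]
We have $|b_\ell|\leq1$ and $b_\ell\to1$ in $C^1([0,1])$. By our choice of $R_1$, it follows that $\inf_\ell|b_\ell(1)|>0$. For $h\in\cH_N$ and $1/2\leq r\leq1$,
\begin{equation}\label{eq:bernstein}
|\partial^\beta h(x)|\leq CN^n(CN|\beta|)^{|\beta|}\|h\|_r,\qquad |x|\leq r+1/N .
\end{equation}
Indeed, the standard bound for spherical harmonics gives $|h|\leq CN^n\|h\|_r$ on $B_{r+2/N}$, and we apply interior estimates to the harmonic function $h(x)e^{kx_{n+1}}$.

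When $1+GV$ is invertible on $L^2(B_1)$, we define
\[
u_V^h=(1+GV)^{-1}h,\qquad T_V=V(1+GV)^{-1},\qquad G_V=(1+GV)^{-1}G=G-GT_VG,
\]
and the \emph{reactance form} $\cK_V(h,h')=\langle h,T_Vh'\rangle$ on $\cH$. The operators $T_V$ and $G_V$ are real and symmetric, and $T_V$ acts on $L^2(\supp V)$. The resolvent identity gives
\begin{align}
u_{V'}^h&=u_V^h-G_{V'}\big((V'-V)u_V^h\big),\label{eq:resolvent}\\
(\cK_{V'}-\cK_V)(h,h')&=\langle u_V^h,(V'-V)u_{V'}^{h'}\rangle .\label{eq:identity}
\end{align}

\begin{lemma}\label{lem:amplitude}
If $V$ is smooth and $1+GV$ is invertible, then $V$ is nonresonant and $\cK_V$ determines $A_V$.
\end{lemma}

\begin{proof}
Let $\mathcal Ef=\int_{\Sph}e^{ik\omega\cdot x}f(\omega)\,d\omega$, viewed as a function on $B_1$. By \eqref{eq:Gplus}, $G_+=G+ic_1\mathcal E\mathcal E^*$ with $c_1>0$. The operator $\mathsf K=\mathcal E^*T_V\mathcal E$ is self-adjoint on $L^2(\Sph)$. It is determined by $\cK_V$, since $\mathcal E$ maps spherical harmonics into the complex span of $\cH$.

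Suppose that $u=\mathcal Ef-G_+(Vu)$, and put $f'=\mathcal E^*(Vu)$. Then $(1+GV)u=\mathcal E(f-ic_1f')$, and so
\[
f'=(1+ic_1\mathsf K)^{-1}\mathsf Kf .
\]
For $f=0$ this gives $f'=0$ and $u=0$. By the Fredholm alternative, \eqref{eq:LS} is uniquely solvable. Finally, $A_V$ is the kernel of the map $f\mapsto f'$.
\end{proof}

\begin{lemma}\label{lem:regular}
After replacing $V_0$ by $tV_0$, with a suitable real $t$ arbitrarily close to $1$, there is $\delta_0>0$ with the following properties. If $\|V-V_0\|_{L^\infty}\leq\delta_0$, then $(1+GV)^{-1}$ exists and has norm at most $C$ on $L^2(B_1)$ and on $L^\infty(B_1)$. If in addition $\supp V\subset\overline{B_r}$, where $1-\delta_0\leq r\leq1$, then
\begin{equation}\label{eq:trace}
\|h\|_r\leq C\max_{|x|=r}|u_V^h(x)|,\qquad h\in\cH .
\end{equation}
\end{lemma}

\begin{proof}
The operator $1+tGV_0$ is invertible for $t$ outside a discrete subset of $\mathbb C$. For such $t$ and for $R_0<r\leq1$, consider the map
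\[
\sum_\ell r^\ell H_\ell|_{\Sph}\longmapsto u^h_{tV_0}(r\,\cdot)=(h-GT_{tV_0}h)(r\,\cdot).
\]
It extends to $L^2(\Sph)$ as the sum of the diagonal operator $(b_\ell(r))$ and a compact operator. It is holomorphic in $t$ and norm continuous in $r$, and it is invertible for $(t,r)=(0,1)$. By the analytic Fredholm theorem, it is invertible at $r=1$ for all but countably many $t$. Fix such a real $t$ and rename $tV_0$ as $V_0$. For $r$ near $1$ we obtain
\begin{equation}\label{eq:trace0}
\|h\|_r\leq C\|u_{V_0}^h(r\,\cdot)\|_{L^2(\Sph)} .
\end{equation}

The $L^2$ bound for $(1+GV)^{-1}$ follows from a Neumann series. By Young's inequality, $(GV)^p$ maps $L^2(B_1)$ boundedly into $L^\infty(B_1)$ for a fixed large $p$. The identity
\[
(1+GV)^{-1}=\sum_{i<p}(-GV)^i+(-GV)^p(1+GV)^{-1}
\]
then gives the $L^\infty$ bound. It also gives a bound in the norm $\sup_{r\leq1}\|f(r\,\cdot)\|_{L^2(\Sph)}$. Indeed, $G$ is bounded in this norm, by Minkowski's inequality on $SO(n)$, because its kernel is radial. Using \eqref{eq:resolvent} twice, we conclude that
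\[
\|(u_V^h-u_{V_0}^h)(r\,\cdot)\|_{L^2(\Sph)}
\leq C\delta_0\sup_{r_1\leq r}\|u_{V_0}^h(r_1\cdot)\|_{L^2(\Sph)}\leq C\delta_0\|h\|_r .
\]
For small $\delta_0$, this and \eqref{eq:trace0} prove \eqref{eq:trace}.
\end{proof}

From now on, $V_0$ and $\delta_0$ are as in Lemma~\ref{lem:regular}.

\subsection{Choice of scales}\label{subsec:scales}

The construction proceeds in stages indexed by large integers $j$. Put $\theta=1/(6n)$ and
\[
L_j=2^{j/2},\quad N_j=\lceil j^3L_j\rceil,\quad r_j=1-\frac1j,\quad r_j'=r_j-\frac1{2j^2},\quad d_j=L_j^{-100n}.
\]
We omit the index $j$ when the stage is fixed. We will use three polynomial degrees, a radius, and an amplitude:
\begin{gather*}
M_0=\lceil L^{1-5\theta}\rceil,\qquad M_1=\lceil L^{1-4\theta}\rceil,\qquad M_2=\lceil L^{1-2\theta}\rceil,\\
\rho=\exp(-L^{3\theta}),\qquad\sigma=\exp(-L^{1-\theta}).
\end{gather*}
All constants are independent of $j$. The letter $\tm$ denotes any quantity of the form $\exp(j^CL^{1-2\theta})$, and we write $\tm_p$ if $C$ also depends on $p$. For example, $\rho^{-C}$ and $L^{CM_2}$ are bounded by $\tm$. For every fixed $C$ and large $j$,
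\begin{equation}\label{eq:scales}
\tm\leq\sigma^{-1/C},\qquad \rho^{-2M_1}\leq\sigma^{-3},\qquad \sigma^{-C}\leq e^{L},\qquad (C\rho/d)^{M_2}\leq e^{-CN}.
\end{equation}
Since $M_0^n\geq L^{n-5/6}$, we also have, for large $j$,
\begin{equation}\label{eq:count}
\binom{M_0+n}{n}>2\dim\cH_N .
\end{equation}
The scatterers to be modified at stage $j$ are centered at the points of
\[
\cX=\{a\in d\Z^n:\ \big||a|-r\big|\leq nd\}.
\]
There are at most $L^C$ such points, and each point of $\partial B_r$ is within distance $nd$ of one of them.

\subsection{Local rank of the Green operator}

The next result shows that the whole family of resolvents in \eqref{eq:Gplus} remains visible between any two points of $\cX$, whatever potential lies in $B_{r'}$. It is false for $\alpha=1$. Vectors and matrices carry their Euclidean norms.

\begin{proposition}\label{prop:rank}
Let $j$ be large, let $\supp I\subset\overline{B_{r'}}$ and $\|I-V_0\|_{L^\infty}\leq\delta_0$, and let $a,b\in\cX$ be distinct. Then the matrix
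\[
[G_I]_{ba}=\Big(\frac{d^{2|\beta|+2|\gamma|}}{\beta!\,\gamma!}\,\partial_x^\beta\partial_y^\gamma G_I(b,a)\Big)_{|\beta|,|\gamma|\leq M_1}
\]
satisfies $|[G_I]_{ba}\xi|\geq\tm^{-1}|\xi|$ for all $\xi$ in a real subspace of dimension $\binom{M_0+n}{n}$.
\end{proposition}

\begin{proof}
Write $M=M_0$ and $\lambda=\min(|a-b|,j^{-3})$, so that $\lambda\geq d$. Let $p_0$ be a real polynomial of degree at most $M$ whose coefficient vector has norm one. Set
\[
p(\zeta)=(\zeta\cdot\zeta+k^2)\Big(\frac{\lambda\zeta_n}{M}\Big)^Mp_0\Big(\frac{\lambda\zeta}{M}\Big),\qquad \tilde p(\zeta',\zeta_n)=p(-\zeta',\zeta_n),
\]
and
\[
v(x)=p(-\partial_y)G_I(x,y)|_{y=a}.
\]
We first bound $v$ from below near $x_0=a+\lambda e_n$. Write $G_I(x,y)=g(|x-y|)-\widetilde G(x,y)$, where
\[
\widetilde G(x,y)=\big\langle g(|x-\cdot|),T_I\,g(|y-\cdot|)\big\rangle .
\]
The factor $\Delta+k^2$ in $p(\partial)$ annihilates $\Phi(|x|)$ away from the origin. For $x_n>0$, the kernel of $(-\Delta+m^2+z)^{-1}$ equals
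\[
(2\pi)^{1-n}\int_{\R^{n-1}}e^{ix'\cdot\eta-x_n\kappa}\,\frac{d\eta}{2\kappa},\qquad \kappa=\sqrt{|\eta|^2+m^2+z}.
\]
We integrate against $\mu(z)\,dz$ and take $\kappa$ as a new variable in place of $z$. This gives
\begin{multline}\label{eq:positive}
\big(\tilde p(\partial)p(\partial)g(|\cdot|)\big)(\lambda e_n)\\
=(2\pi)^{1-n}\int_{\kappa>\sqrt{|\eta|^2+m^2}}|p(i\eta,-\kappa)|^2e^{-\lambda\kappa}\mu(\kappa^2-|\eta|^2-m^2)\,d\kappa\,d\eta .
\end{multline}
The integrand is nonnegative. Restrict to the region $\lambda|\eta|/M\leq1$, $2\leq\lambda\kappa/M\leq3$. There $z\geq1$, and hence $(z+m^2+k^2)^2\mu(z)\geq c$. The $L^2$ norm of a polynomial of degree $M$ on a fixed open set is at least $C^{-M}$ times the norm of its coefficients. Thus \eqref{eq:positive} is at least $C^{-M}$.

Next we eliminate the potential. The polynomial $p$ is a sum of at most $L^C$ terms $c_\gamma(\lambda\zeta/M)^\gamma$, with $|c_\gamma|\leq L^C$ and $M\leq|\gamma|\leq2M+2$. The points $a$ and $x_0$ are at distance at least $j^{-2}/3$ from $\supp I$. Cauchy's estimates in both variables therefore give
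\[
|\tilde p(\partial_x)p(-\partial_y)\widetilde G(x_0,a)|\leq L^C(Cj^2\lambda)^{2M}\leq L^C(C/j)^{2M}.
\]
For large $j$, we conclude that
\begin{equation}\label{eq:near}
|\tilde p(\partial)v(x_0)|\geq C^{-M}.
\end{equation}

It remains to transport this bound to $b$. For real $x$, let $\varrho(x)$ be the distance from $x$ to $\{a\}\cup B_{r'}$. If $|x|\leq2$ and $\varrho(x)\geq c\lambda$, then $v$ is holomorphic on the complex ball of radius $\varrho(x)/20$ about $x$ and is bounded there by $\mathfrak M=e^{CjM}$. Let $v^*(x)$ be the supremum of $|v|/\mathfrak M$ on the concentric complex ball of radius $\varrho(x)/80$. Hadamard's three circles theorem, applied on complex lines, gives
\begin{equation}\label{eq:threeballs}
v^*(x')\leq v^*(x)^{1/2}\quad\text{if }|x'-x|\leq\varrho(x)/200 .
\end{equation}

We can go from $b$ to $x_0$ in at most $C\log j$ such steps. If $\lambda=|a-b|$, we move along the sphere $|x-a|=\lambda$. Otherwise $\lambda=j^{-3}$. We then move radially from $b$ to $\partial B_2$, along $\partial B_2$ to $2a/|a|$, radially down to the sphere $|x-a|=\lambda$, and along that sphere. At height $t$ above $b$ or $a$ on the two radial segments, we have $\varrho\geq c(\lambda+t)$, which gives the stated number of steps.

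By \eqref{eq:near} and Cauchy's estimates, $v^*(x_0)\geq e^{-CjM}$. Hence \eqref{eq:threeballs} yields $v^*(b)\geq\exp(-j^CM)$. On the ball defining $v^*(b)$, the terms of degree greater than $M_1$ in the Taylor series of $v$ contribute at most $4^{-M_1}\mathfrak M$. Since $M_1/M$ exceeds every power of $j$, some Taylor coefficient of $v$ at $b$, of degree at most $M_1$, has modulus at least $\tm^{-1}$.

Finally, write $p(-\partial)=\sum_\gamma\xi_\gamma d^{2|\gamma|}\partial^\gamma/\gamma!$. Then $|\xi|\leq\tm$, and the entries of $[G_I]_{ba}\xi$ are $d^{2|\beta|}\partial^\beta v(b)/\beta!$. Since $d^{-2M_1}\leq\tm$, the asserted inequality holds for $\xi$. The map $p_0\mapsto\xi$ is linear and injective, which completes the proof.
\end{proof}

\subsection{A small scatterer with adjustable response}

For a small potential $w$ supported in $B_\rho$, define the symmetric matrix
\[
\tau(w)=\big(\langle (x/\rho)^\beta,T_w(x/\rho)^\gamma\rangle\big)_{|\beta|,|\gamma|\leq M_2}.
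\]
The derivative of $\tau$ at zero is not surjective, since its entries depend only on $\beta+\gamma$. We construct a nearby potential at which it is surjective.

\begin{proposition}\label{prop:scatterer}
For large $j$ there is $s=s_j\in C_0^\infty(B_\rho;\R)$, with $\|s\|_{C^p}\leq\tm_p$ for all $p$, that has the following property. For every real symmetric matrix $D$ with $|D|\leq\sigma^{C_1}$, there is $w\in C_0^\infty(B_\rho;\R)$ such that
\[
\tau(\sigma s+w)=\tau(\sigma s)+D,\qquad \|w\|_{C^p}\leq\tm_p\,\sigma^{-C_1}|D|\quad\text{for all }p .
\]
The constant $C_1$ is independent of $j$ and $p$.
\end{proposition}

\begin{proof}
Let $\eta=\rho/(4nM_2)$, let $\{x_i\}$ be the grid $\eta\{0,\dots,M_2\}^n$, and put
\[
\Sigma=\bigcup_i\{x:\ \eta/40\leq|x-x_i|\leq\eta/20\}.
\]
We identify a real symmetric matrix $Q$ with the polynomial
\[
Q(x,y)=\sum_{|\beta|,|\gamma|\leq M_2}Q_{\beta\gamma}(x/\rho)^\beta(y/\rho)^\gamma .
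\]
We claim that, if $|Q|=1$, then for every polynomial $p$ of degree at most $2M_2$,
\begin{equation}\label{eq:singular}
\epsilon:=\sup_{x\in\Sigma}\Big|p(x)+\sum_ig(|x-x_i|)Q(x,x_i)\Big|\geq\tm^{-1}.
\end{equation}
We will use the following consequence of Lagrange interpolation. For polynomials of degree at most $2M_2$, extrapolation to a complex ball of radius $C\rho$ costs at most a factor $M_2^{CM_2}\leq\tm$. This applies to extrapolation from the grid, from a real ball of radius $c\eta$, or, in one variable, from a segment of length $c\eta$.

We may assume that $\epsilon\leq1$. Then $|p|\leq\tm$ on $\Sigma$, and hence on the complex ball of radius $\rho$. Fix $i$ and $\omega\in\Sph$. At $x=x_i+t\omega$, the function in \eqref{eq:singular} has the form
\[
g(|t|)Q(x_i+t\omega,x_i)+f(t),
\]
where $f$ is holomorphic and bounded by $\tm$ for $|t|<\eta/10$. By Lemma~\ref{lem:kernel}, the functions
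\[
f_\pm(t)=g(\pm t)Q(x_i+t\omega,x_i)+f(t)
\]
are holomorphic and bounded by $\tm$ in the regions $\eta/80<|t|<\eta/10$, $|\arg(\pm t)|<2\pi/3$. They are bounded by $\epsilon$ on the segments $\pm[\eta/40,\eta/20]$. By the two constants theorem, both are bounded by $\tm\epsilon^c$ on the imaginary segment with $\eta/40\leq\operatorname{Im}t\leq\eta/20$.

Subtracting $f_-$ from $f_+$ and using \eqref{eq:jump}, we get $|Q(x_i+t\omega,x_i)|\leq\tm\epsilon^c$ on that segment, and hence for $|t|\leq2\rho$. Since $\omega$ and $i$ are arbitrary, interpolation on the grid gives $1=|Q|\leq\tm\epsilon^c$. This proves \eqref{eq:singular}.

Let $s$ be a mollification of $\sum_i\delta_{x_i}$. For $x\in\Sigma$, the function $g(|x-y|)Q(x,y)$ has Lipschitz constant at most $\tm$ in $y$ on the balls $|y-x_i|\leq\eta/100$. We may thus mollify at a scale $\tm^{-1}\leq\eta/100$, independent of $Q$, so that \eqref{eq:singular} remains true with the sum replaced by $\int g(|x-y|)Q(x,y)s(y)\,dy$. Then $\|s\|_{C^p}\leq\tm_p$.

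Put $\phi_\beta=(1+\sigma Gs)^{-1}(x/\rho)^\beta$ and $\psi_Q=\sum Q_{\beta\gamma}\phi_\beta\phi_\gamma$ on $B_\rho$. For $|Q|=1$, the Neumann series gives, uniformly on $B_\rho$,
\[
\psi_Q(x)=Q(x,x)-2\sigma\int g(|x-y|)Q(x,y)s(y)\,dy+O(\tm\sigma^2).
\]
We apply the mollified form of \eqref{eq:singular} with $p(x)=-Q(x,x)/(2\sigma)$. By \eqref{eq:scales}, we obtain $\sup_\Sigma|\psi_Q|\geq\sigma^2|Q|$ for all $Q$.

Choose a smooth $\chi_0\geq0$, with $\|\chi_0\|_{C^p}\leq\tm_p$, that equals one within distance $\eta/400$ of $\Sigma$ and is supported within distance $\eta/200$ of $\Sigma$. Its support is at distance at least $\eta/100$ from $\supp s$. The equation $\phi_\beta=(x/\rho)^\beta-\sigma G(s\phi_\beta)$ therefore gives $\|\chi_0\psi_Q\|_{C^p}\leq\tm_p|Q|$.

Consider the map $\Theta(Q)=\tau(\sigma s+\chi_0\psi_Q)$ on real symmetric matrices. By the resolvent identity, $\Theta'(0)Q=(\int\chi_0\psi_Q\phi_\beta\phi_\gamma\,dx)_{\beta,\gamma}$. The lower bound for $\sup_\Sigma|\psi_Q|$ and the $C^1$ bound give
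\[
\operatorname{tr}\big((\Theta'(0)Q)Q\big)=\int\chi_0\psi_Q^2\,dx\geq\sigma^{C_2}|Q|^2
\]
for some $C_2\geq1$. Hence $\|\Theta'(0)^{-1}\|\leq\sigma^{-C_2}$. Also, $\|\Theta''(Q)\|\leq\tm$ for $|Q|\leq\sigma$. If $|D|\leq\sigma^{3C_2}$, the contraction mapping theorem provides $Q$ with $\Theta(Q)=\Theta(0)+D$ and $|Q|\leq2\sigma^{-C_2}|D|$. We take $w=\chi_0\psi_Q$ and $C_1=3C_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first construct the background potential. We then reduce one stage of the iteration to a problem about finite matrices, solve that problem, and sum the corrections.

\subsection{Construction of the background potential}

Fix a real $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$ and $|\chi^{(p)}|\leq C(Cp^2)^p$ for all $p$. Define
\[
\chi_j(x)=\chi\big(10j^2(|x|^2-r_j^2)\big),\qquad
S_j(x)=\sigma_j\chi_j(x)\sum_{a\in d_j\Z^n}s_j(x-a),\qquad
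S^j=\sum_{i\geq j}S_i .
\]
For large $j$, the function $S_j$ is supported in $r_j'<|x|<r_{j+1}'$, and $\chi_j=1$ on the balls $B(a,d_j)$, $a\in\cX$. Since $\|S_j\|_{C^p}\leq\tm_p\sigma_j$, the series converges in $C^\infty$. Moreover, $S^j\to0$ in $C^\infty$, and $\|S^j\|_{L^\infty}\leq\sigma_j^{2/3}$ for large $j$.

A mode of degree $N$ is much larger on the outer shells than on $B_r$. The next lemma shows that these shells nevertheless send very little of it back.

\begin{lemma}\label{lem:background}
Let $|x|_+=\max(|x|,1/2)$. For large $j$ and all $h\in\cH_N$,
\begin{equation}\label{eq:background}
|u^h_{S^j}(x)-h(x)|\leq\sigma^{1/4}\|h\|_{|x|_+},\qquad|x|\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $h=b_\ell H_\ell$, with $\ell\leq N$ and $\|H_\ell\|_{L^2(\Sph)}=1$, and to prove the bound $\sigma^{1/3}|x|_+^\ell$. Uniform errors of size $L^Ce^{-L^2}$ may be ignored, since they are much smaller than $\sigma2^{-N}$. We may therefore replace $S^j$ by $S=\sum_{i=j}^{3j}S_i$, and $u_S^h-h$ by $\sum_{p=1}^{P}(-GS)^ph$, where $P=\lceil L^2\rceil$.

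Since $d/d_i$ is an integer for $i\geq j$, we have a Fourier expansion
\begin{equation}\label{eq:fourier}
S(x)=\sum_{l=j}^{3j}\ \sum_{\xi\in(2\pi/d)\Z^n}c_{l,\xi}\,\chi_l(x)e^{i\xi\cdot x},\qquad\sum_{l,\xi}|c_{l,\xi}|\leq\sigma^{1/2}.
\end{equation}
The bound follows from the $C^{n+1}$ estimates for the functions $s_l$.

For a function $f$ on $B_1$, let $f_{\ell'}$ be its component of angular degree $\ell'$, and set
\[
\|f\|_*=\sum_{\ell'\geq0}4^{|\ell-\ell'|}\sup_{0<t\leq1}\frac{\|f_{\ell'}(t\,\cdot)\|_{L^2(\Sph)}}{\max(t,1/2)^{\ell'}} .
\]
The bound for spherical harmonics gives
\begin{equation}\label{eq:pointwise}
|f(x)|\leq CN^n|x|_+^\ell\|f\|_* .
\end{equation}
Multiplication by a radial function is bounded in this norm by the supremum of that function. Multiplication by a coordinate has norm at most $C$, since it changes the angular degree by one.

We also have
\begin{equation}\label{eq:Gstar}
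\|Gf\|_*\leq C\|f\|_*\quad\text{if }\supp f\subset\{1/2\leq|x|\leq1\}.
\end{equation}
Indeed, $G$ preserves angular degrees. On functions $H_{\ell'}(x)\varphi(|x|)$, the operator $(-\Delta+m^2+z)^{-1}$ acts on $\varphi$ as the same resolvent in dimension $n+2\ell'$. Its norm on $L^\infty$ is at most $1/z$, and $\int_0^\infty\mu(z)z^{-1}dz<\infty$. The radial kernel of $\Phi$ in degree $\ell'$ is
\[
-\frac\pi2(tt')^{1-n/2}J_\nu(k\min(t,t'))\,Y_\nu(k\max(t,t')),\qquad \nu=\ell'+\frac n2-1 .
\]
We use $|J_\nu(t)|\leq(t/2)^\nu/\Gamma(\nu+1)$, and $|Y_\nu(t)|\leq C\Gamma(\nu+1)(2/t)^\nu$ for $k/2\leq t\leq k$. They show that this kernel is bounded by $C(t/t')^{\ell'}$ for $t\leq1$ and $1/2\leq t'\leq1$. This proves \eqref{eq:Gstar}.

To keep track of derivatives, put $\Lambda=L^{20}$ and, for $0\leq p\leq P$,
\[
\|f\|_{(p)}=\max_{|\beta|\leq(P+1-p)P}\big((p+1)\Lambda\big)^{-|\beta|}\|\partial^\beta f\|_* .
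\]
Only derivatives of order at most $3L^4$ occur. The angular degrees of $\partial^\beta h$ differ from $\ell$ by at most $|\beta|$, so \eqref{eq:bernstein} gives $\|h\|_{(0)}\leq L^C$. The function $\partial^\beta\chi_l$ is a sum of at most $(C|\beta|)^{|\beta|}$ terms. Each is a monomial of degree at most $|\beta|$ times a radial function bounded by $C(Cj^2|\beta|^2)^{|\beta|}$. Thus multiplication by $\partial^\beta\chi_l$ has norm at most $C\Lambda^{|\beta|}$. By Leibniz' rule,
\begin{equation}\label{eq:leibniz}
\|\partial^\beta(\chi_lf)\|_*\leq C\big((p+1)\Lambda\big)^{|\beta|}\|f\|_{(p-1)},\qquad|\beta|\leq(P+2-p)P .
\end{equation}

We claim that for each $\xi\in(2\pi/d)\Z^n$ there is a linear operator $\mathcal G_\xi$ such that, for $1\leq p\leq P$,
\begin{align}
\|\mathcal G_\xi(\chi_lf)\|_{(p)}&\leq C\|f\|_{(p-1)},\label{eq:Gxi}\\
\|G(e^{i\xi\cdot x}\chi_lf)-e^{i\xi\cdot x}\mathcal G_\xi(\chi_lf)\|_{L^\infty(B_1)}&\leq e^{-L^2}\|f\|_{(p-1)} .\label{eq:Gxierror}
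\end{align}
For $\xi=0$ we take $\mathcal G_0=G$, which commutes with derivatives, and use \eqref{eq:Gstar} and \eqref{eq:leibniz}. For $\xi\neq0$, we split the integral
\[
e^{-i\xi\cdot x}G(e^{i\xi\cdot x}\chi_lf)(x)=\int g(|y|)e^{-i\xi\cdot y}(\chi_lf)(x-y)\,dy
\]
with the cutoff $\chi(|y|^2/d)$. In the part near $y=0$, we replace $(\chi_lf)(x-y)$ by its Taylor polynomial in $y$ of degree $P-1$. This defines
\[
\mathcal G_\xi=\sum_{|\beta|<P}c_\beta\partial^\beta,\qquad |c_\beta|\leq C(2\sqrt d)^{|\beta|}/\beta! .
\]
Since $\sqrt d\,(P+1)\Lambda\leq L^{-10}$, estimate \eqref{eq:Gxi} follows from \eqref{eq:leibniz}. The Taylor remainder contributes at most $L^C(CL^{-10})^P\|f\|_{(p-1)}$. In the other part, $|y|\geq\sqrt d$. There we integrate by parts $P$ times in a coordinate direction in which the component of $\xi$ has modulus at least $2\pi/d$. The result is at most
\[
L^C\Big(Cd\big(P^2d^{-1/2}+(P+1)\Lambda\big)\Big)^P\|f\|_{(p-1)}\leq L^C(CL^{-10})^P\|f\|_{(p-1)} .
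\]
This proves \eqref{eq:Gxierror}.

Now insert \eqref{eq:fourier} into $(GS)^ph$ and apply \eqref{eq:Gxierror} $p$ times. Up to an error $(C\sigma^{1/2})^pL^Ce^{-L^2}$, we obtain
\[
\sum c_{l_1,\xi_1}\cdots c_{l_p,\xi_p}\,e^{i(\xi_1+\dots+\xi_p)\cdot x}\,
\mathcal G_{\xi_1+\dots+\xi_p}\chi_{l_p}\cdots\mathcal G_{\xi_1}\chi_{l_1}h .
\]
By \eqref{eq:Gxi} and \eqref{eq:pointwise}, this sum is bounded by $(C\sigma^{1/2})^pL^C|x|_+^\ell$. Summation over $p$ proves the lemma.
\end{proof}

Suppose that $\|V-V_0\|_{L^\infty}\leq\delta_0$ and that $V=S^j$ outside $\overline{B_t}$, where $1/2\leq t\leq1$. Then \eqref{eq:resolvent}, \eqref{eq:bernstein} and Lemmas~\ref{lem:regular} and~\ref{lem:background} give
\begin{equation}\label{eq:apriori}
\|u_V^h\|_{L^\infty(B_t)}\leq L^C\|h\|_t,\qquad h\in\cH_N .
\end{equation}

\subsection{From potentials to finite matrices}\label{subsec:matrices}

Fix a large $j$ and a potential $I$ with
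\begin{equation}\label{eq:I}
\supp I\subset\overline{B_{r'}},\qquad\|I-V_0\|_{L^\infty}\leq\delta_0/2 .
\end{equation}
All estimates below are uniform in $I$. We equip $\cH_N$ with the norm $\|\cdot\|_r$, and denote the corresponding norm of a bilinear form by $\|\cdot\|_{[j]}$.

Let $w_a^0=\sigma s(\cdot-a)$ for $a\in\cX$, and set
\[
U=I+S^j-\sum_{a\in\cX}w_a^0 .
\]
Then $U=0$ on each ball $B(a,d/2)$, $a\in\cX$. Consider the kernels
\[
\Gamma_{ab}(x,y)=G_U(x,y)-\delta_{ab}\,g(|x-y|).
\]
They are holomorphic and bounded by $L^C$ for $x$ and $y$ in complex balls of radius $cd$ about $a$ and $b$. For $|\beta|\leq M_2$, let $\mathfrak m_{a\beta}(x)=((x-a)/d^2)^\beta$. Let $\bG=(\bG_{a\beta,b\gamma})$ be the real symmetric matrix of Taylor coefficients of the kernels $\Gamma_{ab}$ with respect to $\mathfrak m_{a\beta}(x)\mathfrak m_{b\gamma}(y)$. Let $\bu h$ be the vector of Taylor coefficients of $u_U^h$ with respect to the $\mathfrak m_{a\beta}$. There are at most $L^C$ indices $(a,\beta)$, and so $|\bG|\leq L^C$.

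Given potentials $w_a$ supported in $B(a,\rho)$, with $\|w_a\|_{L^\infty}\leq\sigma^{1/2}$, define the symmetric block diagonal matrix $\bT(w)$ by
\[
\bT(w)_{a\beta,a\gamma}=\langle\mathfrak m_{a\beta},T_{w_a}\mathfrak m_{a\gamma}\rangle .
\]
It satisfies $|\bT(w)|\leq L^C\sigma^{1/2}$. For any real symmetric $\bT$ with $|\bT|\leq\sigma^{1/3}$, put
\[
\bu_\bT=(1+\bG\bT)^{-1}\bu,\qquad \bG_\bT=(1+\bG\bT)^{-1}\bG,\qquad F(\bT)=\bu^{\mathsf T}\bT\bu_\bT .
\]
Thus $\bG_\bT$ is symmetric, and $F(\bT)$ is a symmetric form on $\cH_N$. Let $\mathbf e_a$ be the unit vector with index $(a,0)$. We call a real vector a \emph{multipole at $a$} if its nonzero entries have indices $(a,\beta)$ with $|\beta|\leq M_1$.

\begin{lemma}\label{lem:foldy}
We have $\|\bu\|\leq L^C$, and for $w=\sum_aw_a$ as above,
\begin{equation}\label{eq:foldy}
\|\cK_{U+w}-\cK_U-F(\bT(w))\|_{[j]}\leq e^{-2L}.
\end{equation}
\end{lemma}

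\begin{proof}
Let $h\in\cH_N$ with $\|h\|_r=1$. The function $u_U^h=h-G(Uu_U^h)$ is holomorphic on the complex ball of radius $cd$ about $a$, and is bounded there by $L^C2^N$. On the real ball it is bounded by $L^C$, by \eqref{eq:apriori} with $t=r+1/N$. Its Taylor polynomial of degree $2N$ is therefore bounded by $L^C$ on the real ball of half the radius. Markov's inequality gives $|\partial^\beta u_U^h(a)|\leq L^C(CN^2/d)^{|\beta|}$ for $|\beta|\leq M_2$. Since $CN^2d\leq1$, we obtain $\|\bu\|\leq L^C$.

Write $u=u_{U+w}^{h'}$, and let $f_a=u+G(w_au)$ on $B(a,\rho)$. Then $w_au=T_{w_a}f_a$. The identity $u=u_U^{h'}-G_U(wu)$ becomes
\[
f_a=u_U^{h'}-\sum_b\Gamma_{ab}T_{w_b}f_b .
\]
Let $\mathcal T=\bigoplus_aT_{w_a}$ and $\Gamma=(\Gamma_{ab})$, acting on $\bigoplus_aL^2(B(a,\rho))$. By \eqref{eq:identity},
\[
(\cK_{U+w}-\cK_U)(h,h')=\langle u_U^h,\mathcal T(1+\Gamma\mathcal T)^{-1}u_U^{h'}\rangle,
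\]
and $\|\Gamma\mathcal T\|\leq L^C\sigma^{1/2}$. Replace $u_U^h$, $u_U^{h'}$ and the kernels $\Gamma_{ab}$ by their Taylor polynomials of degree $M_2$ in $x$ and in $y$. The right-hand side becomes $F(\bT(w))(h,h')$. For normalized $h$ and $h'$, the error is at most $L^C2^N(C\rho/d)^{M_2}$. By \eqref{eq:scales}, this is at most $e^{-2L}$.
\end{proof}

\begin{lemma}\label{lem:multipoles}
Let $|\bT|\leq\sigma^{1/3}$. Then
\begin{equation}\label{eq:sampling}
\|h\|_r\leq C\max_{a\in\cX}|\mathbf e_a^{\mathsf T}\bu_\bT h|,\qquad h\in\cH_N .
\end{equation}
Moreover, for distinct $a,b\in\cX$, there are unit multipoles $\xi_a$ at $a$ and $\xi_b$ at $b$ with
\begin{equation}\label{eq:blind}
\xi_a^{\mathsf T}\bu_\bT=\xi_b^{\mathsf T}\bu_\bT=0\ \text{ on }\cH_N,\qquad \xi_b^{\mathsf T}\bG_\bT\xi_a\geq\tm^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|h\|_r=1$. By \eqref{eq:resolvent},
\[
u_U^h=u_{S^j}^h-G_U\big((U-S^j)u_{S^j}^h\big),\qquad u_I^h=h-G_I(Ih).
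\]
The potential $U-S^j$ is supported in $B_{r+1/N}$. Both $U$ and $U-S^j$ differ from $I$ by at most $\sigma^{1/2}$. Lemma~\ref{lem:background} thus gives $|u_U^h-u_I^h|\leq L^C\sigma^{1/4}$ on $B_{r+1/N}$. Hence
\[
\mathbf e_a^{\mathsf T}\bu_\bT h=u_I^h(a)+O(L^C\sigma^{1/4}).
\]
From $u_I^h=h-G(Iu_I^h)$ and \eqref{eq:bernstein}, we have $|\nabla u_I^h|\leq L^{3n}$ within distance $1/N$ of $\partial B_r$. Since $dL^{3n}\to0$, estimate \eqref{eq:sampling} follows from \eqref{eq:trace}.

Let $\Gamma'$ be the block of $\bG_\bT$ that maps multipoles at $a$ to multipoles at $b$. We have $G_U-G_I=-G(T_U-T_I)G$, where $T_U-T_I$ has norm at most $C\sigma^{1/2}$ and acts outside the balls $B(a,d/2)$ and $B(b,d/2)$. Therefore
\[
|\Gamma'-[G_I]_{ba}|\leq L^C\sigma^{1/3}.
\]
By \eqref{eq:scales}, the inequality $|\Gamma'\xi|\geq\tm^{-1}|\xi|$ holds on the subspace of Proposition~\ref{prop:rank}. The conditions $\xi^{\mathsf T}\bu_\bT=0$ and $(\Gamma'\xi)^{\mathsf T}\bu_\bT=0$ amount to $2\dim\cH_N$ linear equations. By \eqref{eq:count}, they have a unit solution $\xi_a$ in that subspace. We take $\xi_b=\Gamma'\xi_a/|\Gamma'\xi_a|$.
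\end{proof}

\subsection{Prescribing finitely many modes}

\begin{proposition}\label{prop:stage}
Let $j$ be large, let $I$ satisfy \eqref{eq:I}, and let $\cR$ be a real symmetric form on $\cH_N$ with $\|\cR\|_{[j]}\leq e^{-L}$. Then there is a smooth real potential $W_j$, supported in $r_j'<|x|<r_{j+1}'$, such that $\|W_j\|_{C^p}\leq C_pe^{-L/3}$ for all $p$ and
\begin{equation}\label{eq:stage}
\|\cK_{I+S^j+W_j}-\cK_{I+S^j}-\cR\|_{[j]}\leq e^{-1.45L}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bT^0=\bT(w^0)$ and $f_a^0=\mathbf e_a^{\mathsf T}\bu_{\bT^0}$. By \eqref{eq:sampling}, the map $h\mapsto(f_a^0(h))_{a\in\cX}$ has a left inverse of norm at most $C$. We can therefore write
\begin{equation}\label{eq:expansion}
\cR=\sum_{a,b\in\cX}c_{ab}\,f_a^0\otimes f_b^0,\qquad c_{ab}=c_{ba},\quad|c_{ab}|\leq Ce^{-L}.
\end{equation}
We produce these terms one unordered pair $\{a,b\}$ at a time, starting from $\bT^0$. Suppose that the current matrix $\bT$ satisfies $|\bT|\leq\sigma^{1/3}/2$, and put $f_a=\mathbf e_a^{\mathsf T}\bu_\bT$. For a symmetric matrix $\bD$ with $|\bD|\leq\sigma$, the resolvent identity gives
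\begin{equation}\label{eq:second}
\begin{aligned}
F(\bT+\bD)-F(\bT)&=\bu_\bT^{\mathsf T}\bD(1+\bG_\bT\bD)^{-1}\bu_\bT\\
&=\bu_\bT^{\mathsf T}\bD\bu_\bT-(\bD\bu_\bT)^{\mathsf T}\bG_\bT(\bD\bu_\bT)+O(L^C|\bD|^3).
\end{aligned}
\end{equation}

If $a=b$, we take $\bD=c_{aa}\mathbf e_a\mathbf e_a^{\mathsf T}$. The change in $F$ is $c_{aa}f_a\otimes f_a+O(L^Ce^{-2L})$.

If $a\neq b$, take $\xi_a,\xi_b$ from Lemma~\ref{lem:multipoles}, and put $\gamma_{xy}=\xi_x^{\mathsf T}\bG_\bT\xi_y$ for $x,y\in\{a,b\}$. By symmetry, $\gamma_{ab}=\gamma_{ba}\geq\tm^{-1}$. Choose real numbers $t_a,t_b$ with
\[
t_at_b\gamma_{ab}=-c_{ab},\qquad|t_a|=|t_b|\leq\tm e^{-L/2},
\]
and set
\[
\bD=\sum_{x\in\{a,b\}}\Big(t_x\big(\mathbf e_x\xi_x^{\mathsf T}+\xi_x\mathbf e_x^{\mathsf T}\big)+t_x^2\gamma_{xx}\,\mathbf e_x\mathbf e_x^{\mathsf T}\Big).
\]
By \eqref{eq:blind},
\[
\bu_\bT^{\mathsf T}\bD\bu_\bT=\sum_xt_x^2\gamma_{xx}f_x\otimes f_x,\qquad
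\bD\bu_\bT=\sum_xt_x\xi_xf_x+O(\tm e^{-L}).
\]
The diagonal terms cancel in \eqref{eq:second}, and we are left with
\begin{equation}\label{eq:wire}
F(\bT+\bD)-F(\bT)=c_{ab}(f_a\otimes f_b+f_b\otimes f_a)+O(\tm e^{-3L/2}).
\end{equation}

There are at most $L^C$ steps, and the bounds are the same at each step. Thus $|\bT-\bT^0|\leq\tm e^{-L/2}$ throughout. In particular, the condition on $|\bT|$ is preserved, and $\|f_a-f_a^0\|\leq\tm e^{-L/2}$. Summing the changes and using \eqref{eq:expansion}, we obtain a final matrix $\bT^1$ with
\begin{equation}\label{eq:final}
\|F(\bT^1)-F(\bT^0)-\cR\|_{[j]}\leq\tm e^{-3L/2}.
\end{equation}

The matrix $\bT^1-\bT^0$ is real, symmetric and block diagonal. Its nonzero entries have $|\beta|,|\gamma|\leq M_1$. Passing from $\mathfrak m_{a\beta}$ to $((x-a)/\rho)^\beta$ multiplies these entries by at most $\rho^{-2M_1}\leq\sigma^{-3}$. By \eqref{eq:scales}, Proposition~\ref{prop:scatterer} applies to each block. It gives a real potential $W_j$, supported in $\bigcup_aB(a,\rho)$, with
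\[
\bT(w^0+W_j)=\bT^1,\qquad\|W_j\|_{C^p}\leq\tm_p\sigma^{-C}e^{-L/2}\leq C_pe^{-L/3}.
\]
Since $U+w^0=I+S^j$, estimate \eqref{eq:stage} follows from \eqref{eq:final} and two applications of \eqref{eq:foldy}.
\end{proof}

\subsection{From finitely many modes to equality of the amplitudes}

Fix a large $j_0$ and set
\[
V=V_0+S^{j_0}.
\]
For $j_0$ large, $V$ lies in the prescribed neighborhood. Let $q$ be as in Theorem~\ref{thm:main}, and let $\mathcal B$ satisfy \eqref{eq:Bsmall}. For the theorem itself, we take $\mathcal B=0$. We construct $W_j$, $j\geq j_0$, inductively. Put
\[
V^{(j)}=V+q+\sum_{i=j_0}^jW_i,\qquad\cR_j=\cK_V+\mathcal B-\cK_{V^{(j)}},
\]
where $V^{(j_0-1)}=V+q$. We will arrange that $W_j$ has the support and the bounds stated in Proposition~\ref{prop:stage}, and that
\begin{equation}\label{eq:induction}
\|\cR_j\|_{[j]}\leq e^{-1.45L_j},\qquad j\geq j_0 .
\end{equation}

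Let $j\geq j_0$, and suppose that the earlier corrections have been chosen. Then $V^{(j-1)}=I+S^j$, where
\[
I=V_0+q+\sum_{i=j_0}^{j-1}(S_i+W_i).
\]
If $j_0$ is large and $\varepsilon$ is small, then $I$ satisfies \eqref{eq:I}, whatever the value of $j$. Both $V$ and $V^{(j-1)}$ equal $S^j$ outside $\overline{B_{r_j'}}$. By \eqref{eq:identity}, \eqref{eq:apriori} and \eqref{eq:Bsmall},
\begin{equation}\label{eq:tail}
|\cR_{j-1}(h,h')|\leq L_j^C\Big(\varepsilon+\sum_{i=j_0}^{j-1}\|W_i\|_{L^\infty}\Big)\|h\|_{r_j'}\|h'\|_{r_j'},\qquad h,h'\in\cH_{N_j}.
\end{equation}

We claim that $\|\cR_{j-1}\|_{[j]}\leq e^{-L_j}$. For $j=j_0$, this follows from \eqref{eq:tail} once $\varepsilon$ is small enough. For $j>j_0$, we split $h$ and $h'$ into their parts of degree at most $N_{j-1}$ and of degree greater than $N_{j-1}$. If $h$ contains only the higher degrees, then
\[
\|h\|_{r_j'}\leq(r_j'/r_j)^{N_{j-1}}\|h\|_{r_j}\leq e^{-cjL_j}\|h\|_{r_j}.
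\]
We use \eqref{eq:induction} at stage $j-1$ for the two parts of low degree, and \eqref{eq:tail} for the other three terms. Since $\|\cdot\|_{r_{j-1}}\leq\|\cdot\|_{r_j}$ and $1.45>\sqrt2$, we get
\[
\|\cR_{j-1}\|_{[j]}\leq e^{-1.45L_j/\sqrt2}+L_j^Ce^{-cjL_j}\leq e^{-L_j},
\]
provided that $j_0$ is large. This proves the claim. Proposition~\ref{prop:stage}, applied to $\cR=\cR_{j-1}$, now provides $W_j$ satisfying \eqref{eq:induction}.

The series $W=\sum_{j\geq j_0}W_j$ converges in $C^p(\R^n)$ for every $p$. Its sum is real and is supported in $r'_{j_0}\leq|x|\leq1$, which is a compact subset of $B_R\setminus\overline{B_{R_0}}$. It tends to zero in $C^\infty$ as $j_0\to\infty$.

Fix $h,h'\in\cH$. By \eqref{eq:induction}, $\cR_j(h,h')\to0$. By \eqref{eq:identity} and Lemma~\ref{lem:regular}, $\cK_{V^{(j)}}(h,h')\to\cK_{V+q+W}(h,h')$. Therefore
\[
\cK_{V+q+W}=\cK_V+\mathcal B,
\]
which is the statement of Remark~\ref{rem:onto}. By Lemma~\ref{lem:amplitude}, both potentials are nonresonant, and for $\mathcal B=0$ their amplitudes coincide. Theorem~\ref{thm:main} is proved. \qed

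\begin{thebibliography}{99}

\bibitem{Bukhgeim} A.~L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. \textbf{16} (2008).

\bibitem{CS} M. Camar-Eddine, P. Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. \textbf{12} (2002).

\bibitem{DGM} S. Das, T. Ghosh, S. Ma, \emph{Inverse scattering for the fractional Schr\"odinger equation}, preprint, 2025.

\bibitem{DP1} S. Das, S. Pramanik, \emph{On a nonlocal non-linear inverse scattering problem}, arXiv:2603.22592.

\bibitem{DP2} S. Das, S. Pramanik, \emph{Eigenfunction equivalence for the fractional Laplace--Beltrami operator and the classical Helmholtz equation}, arXiv:2608.09211.

\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. \textbf{19} (2017).

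\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, J. Differential Geom. (2025).

\bibitem{FKU} A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{Fractional Calder\'on problem with a potential}, arXiv:2610.06766.

\bibitem{Foldy} L.~L. Foldy, \emph{The multiple scattering of waves. I}, Phys. Rev. \textbf{67} (1945).

\bibitem{FL} R.~L. Frank, E.~H. Lieb, \emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial Differential Equations \textbf{39} (2010).

\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020).

\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, G. Uhlmann, \emph{Approximate quantum cloaking and almost-trapped states}, Phys. Rev. Lett. \textbf{101} (2008).

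\bibitem{GN} P.~G. Grinevich, R.~G. Novikov, \emph{Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials}, Comm. Math. Phys. \textbf{174} (1995).

\bibitem{Ishida} A. Ishida, \emph{Propagation property and application to inverse scattering for fractional powers of negative Laplacian}, East Asian J. Appl. Math. \textbf{10} (2020).

\bibitem{Jung} W. Jung, \emph{Geometrical approach to inverse scattering for the Dirac equation}, J. Math. Phys. \textbf{38} (1997).

\bibitem{Kato} T. Kato, \emph{Note on fractional powers of linear operators}, Proc. Japan Acad. \textbf{36} (1960).

\bibitem{Mandache} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001).

\bibitem{Moser} J. Moser, \emph{A new technique for the construction of solutions of nonlinear differential equations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961).

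\bibitem{Nachman} A. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math. \textbf{128} (1988).

\bibitem{Novikov} R.~G. Novikov, \emph{A multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. \textbf{22} (1988).

\bibitem{Ramm} A.~G. Ramm, \emph{Recovery of the potential from fixed-energy scattering data}, Inverse Problems \textbf{4} (1988).

\bibitem{RS} A. R\"uland, M. Salo, \emph{Exponential instability in the fractional Calder\'on problem}, Inverse Problems \textbf{34} (2018).

\bibitem{SU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987).

\bibitem{UW} G. Uhlmann, Y. Wang, \emph{Recovering asymptotics of potentials from the scattering of relativistic Schr\"odinger operators}, preprint, 2025.

\end{thebibliography}

\end{document}
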